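\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{An optimal Gaussian coupling on $\R^d$ for distributions with slowly growing cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

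\begin{abstract}
In 1986, Zaitsev introduced the class $\A_d(\tau)$ of distributions on $\R^d$ with slowly growing cumulants, and bounded their Prokhorov distance to the Gaussian uniformly over the covariance matrix. He recently proved that in dimension one a single coupling achieves an error with an exponential moment, and he raised the question of the multivariate case.
We answer this question in every dimension. Each distribution in $\A_d(\tau)$ can be coupled with the Gaussian of the same mean and covariance so that, for all $s \geq 0$ at once, the error exceeds $C\tau(d+s)$ with probability at most $e^{-s}$. The constant $C$ is absolute, and no independence, smoothness or non-degeneracy is assumed.
We then show that the bound is optimal: the largest $p$-Wasserstein distance to the Gaussian over the class has order $\tau(d+p)$. As a consequence, the scale $d^2\tau$ in the estimate of 1986 is lowered to its true value $d\tau$.
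The coupling is the flow of a velocity field along an anisotropic Ornstein--Uhlenbeck evolution. We control this field by representing a ratio of oscillatory integrals as an average over a contractive Langevin dynamics in $\Cx^d$.
\end{abstract}

\section{Introduction}

Many applications of the central limit theorem require a coupling, that is, a construction of a random vector and of its Gaussian approximation on one probability space, with an error that has light tails. Such couplings are the building blocks of the strong approximation theorems of \cite{KMT,Sak}. In several dimensions the covariance matrix is often not under control, and one needs bounds that hold whatever its eigenvalues are.

The work \cite{Z86} by Zaitsev isolated a class of distributions for which this is possible.

\begin{defn}[Slowly growing cumulants] \label{def:class}
Let $\tau>0$. A distribution $F$ on $\R^d$ with covariance $\Sigma$ belongs to $\A_d(\tau)$ if $\int e^{z\cdot x}F(\d x)=e^{\varphi(z)}$ on the ball $\{z\in\Cx^d:\tau|z|<1\}$, for a holomorphic function $\varphi$ with $\varphi(0)=0$ that satisfies, on this ball,
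\[
|\varphi'''(z)[u,v,v]|\le \tau\,|u|\;v\cdot\Sigma v,\qquad \forall u,v\in\R^d .
\]
We write $\Phi(F)$ for the Gaussian distribution with the mean and covariance of $F$.
\end{defn}

For $d=1$ this is Statulevi\v{c}ius' condition on cumulants, up to a constant factor in $\tau$. The class is closed under convolution. For an absolute constant $C$, the class $\A_d(C\tau)$ contains all sums of independent centered vectors that are bounded by $\tau$ or satisfy a Bernstein condition with parameter $\tau$. It also contains the infinitely divisible laws with jumps bounded by $\tau$, see \cite[Section 3]{Z02}. The definition does not involve independence, however. For instance, if $\varphi$ is holomorphic and bounded by $N$ on $\{|z|<2\}$ and $\Sigma\succeq\kappa NI$, then Cauchy's inequalities give $F\in\A_d(\tau)$ with $\tau$ depending only on $\kappa$.

By the main estimate of \cite{Z86} and Strassen's theorem, for $F\in\A_d(\tau)$ and \emph{each fixed} $\lambda>0$, there is a coupling $(X,Z)$ of $F$ and $\Phi(F)$ such that
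\begin{equation} \label{eq:Z86}
\P(|X-Z|>\lambda)\le Cd^2\exp\Big(-\frac{\lambda}{Cd^2\tau}\Big).
\end{equation}
This coupling depends on $\lambda$, so \eqref{eq:Z86} cannot be integrated to bound the moments of $|X-Z|$. For $d=1$, Zaitsev \cite{Z25} recently obtained a single coupling with $\E\exp(|X-Z|/(C\tau))\le C$, and he raised the question of extending this result to $d\ge2$. Our main result gives this extension, with the best possible dependence on the dimension.

\begin{thm}[Gaussian coupling on $\A_d(\tau)$] \label{thm:main}
There is an absolute constant $C$ with the following property. For every $d\ge1$, $\tau>0$ and $F\in\A_d(\tau)$, there is a coupling $(X,Z)$ of $F$ and $\Phi(F)$ such that
\begin{equation} \label{eq:main}
\big(\E|X-Z|^p\big)^{1/p}\le C\tau(d+p),\qquad\forall p\ge1 .
\end{equation}
The same coupling satisfies
\begin{equation} \label{eq:tails}
\P\big(|X-Z|\ge C\tau(d+s)\big)\le e^{-s}\quad\forall s\ge0,
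\qquad\text{and}\qquad
\E\exp\Big(\frac{|X-Z|}{Cd\tau}\Big)\le2 .
\end{equation}
\end{thm}

The proof is given in Subsection \ref{sec:coupling}. It has to overcome three difficulties. First, nothing is known about the characteristic function outside the ball of radius $1/\tau$, so $F$ obeys no local limit theorem. Second, the eigenvalues of $\Sigma$ may be spread over many scales, and the errors made at these scales must not add up. Third, a bound linear in $d$ only allows Gaussian smoothing with variance of order $d\tau^2$ per coordinate, which is too little for the usual perturbative treatment of Fourier integrals.

We let $F$ evolve under the Ornstein--Uhlenbeck dynamics with isotropic noise and invariant measure $\Phi(F)$, and we follow the flow of the associated velocity field. Under this dynamics each eigendirection of $\Sigma$ relaxes on its own time scale. The main step is the estimate on the velocity in Proposition \ref{prop:velocity}.

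\subsection{Optimal rates in Wasserstein and Prokhorov distances}

Let $\W_p(F,G)$ be the infimum of $(\E|X-Z|^p)^{1/p}$ over the couplings of $F$ and $G$. With $A^\lambda$ the open $\lambda$-neighborhood of a Borel set $A$, set
\[
\pi(F,G;\lambda):=\sup_A\max\big\{F(A)-G(A^\lambda),\,G(A)-F(A^\lambda)\big\}.
\]
The Prokhorov distance is $\pi(F,G):=\inf\{\lambda:\pi(F,G;\lambda)\le\lambda\}$. The estimates of \cite{Z86}, as stated in \cite[Section 3]{Z02}, bound $\pi(F,\Phi(F);\lambda)$ by the right-hand side of \eqref{eq:Z86}, and $\pi(F,\Phi(F))$ by $Cd^2\tau\log^*(1/\tau)$, where $\log^*:=\max\{1,\log\}$.

Corollary \ref{cor:prokhorov} improves both estimates. Theorem \ref{thm:lower} shows that no further gain is possible in \eqref{eq:main}, and that
\[
\sup_{F\in\A_d(\tau)}\W_p(F,\Phi(F))\asymp\tau(d+p)
\]
uniformly in $d$, $p$ and $\tau$. The examples that force the factor $d$ are discrete Gaussians on lattices, a connection that we discuss in Appendix \ref{app}.

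\subsection{Literature review}

We now describe the results closest to ours and the origin of the tools that we use.

\paragraph{Quantile couplings and strong approximation.}
On the real line, the natural coupling is the quantile transform, which underlies \cite{KMT,Sak}. Multivariate quantile inequalities were developed by Einmahl \cite{Ein} and Zaitsev \cite{Z96} through successive conditioning, for smooth distributions with non-degenerate covariance. They lead to the strong approximation theorems of \cite{Z98,Z02} for sums of vectors in $\A_d(\tau)$. These theorems assume two-sided bounds on the covariances and have an error that grows with the number of summands. The estimate \eqref{eq:Z86}, and its version for Bernstein sums \cite{Z87}, hold for every covariance but treat one value of $\lambda$ at a time.

\paragraph{Transport distances in the central limit theorem.}
For sums of independent real variables, optimal rates are due to Rio \cite{Rio} and Bobkov \cite{Bob}. The one-dimensional case of Theorem \ref{thm:main} is the result of \cite{Z25}. For i.i.d.\ vectors bounded by $\tau$, \cite{Zhai,EMZ} bound $\W_2$ by $\tau\sqrt d$ times a logarithmic factor in the number of summands. Bounds without logarithm for normalized sums appear in \cite{Bonis,FK}, and recent advances include \cite{FSWW,Ruan,CMU}. These works use a decomposition into summands or a related structure, which a general element of $\A_d(\tau)$ does not have. We do not claim that the factor $d$ is optimal for the subclass of sums of bounded vectors.

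\paragraph{Transport along the Ornstein--Uhlenbeck flow.}
Bounding a transport distance by the time integral of the velocity of a diffusion goes back to Otto and Villani \cite{OV}, and the resulting map was studied by Kim and Milman \cite{KM}. In normal approximation, the velocity is usually estimated by writing it as a conditional expectation \cite{LNP,Bonis,FK}. We use such a formula for short times and for a priori bounds. For long times we work from the Laplace transform instead.

\paragraph{Saddlepoint methods and complex Langevin dynamics.}
Saddlepoint approximations in growing dimension were studied in \cite{TR,Kat}. The relative errors obtained there for densities of sums of $n$ vectors are of order $d^3/n$ and $d^2/n$ respectively, whereas our argument has to work in the analogue of the regime $d\asymp n$. The idea of computing averages against a complex weight by a Langevin equation in the complexified space is due to Parisi \cite{Par} and Klauder \cite{Kla}. Its formal justification by an integration by parts is given in \cite{ASS}. Proposition \ref{prop:langevin} is a localized version of that argument with a rigorous error bound.

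\subsection{Notations}

\begin{itemize}
\item For $z,w\in\Cx^d$, we write $z\cdot w=\sum_jz_jw_j$, and $|z|$ is the Hermitian norm. For a matrix $H$, $\|H\|$ and $\|H\|_\HS$ are the operator and Hilbert--Schmidt norms.
\item For a random vector $V$, we set $\|V\|_p:=(\E|V|^p)^{1/p}$. The letter $G$ denotes a standard Gaussian vector in $\R^d$ from now on, and $\gamma$ is its density.
\item $C$ and $c$ are positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$.
\item $\D u$ is the real differential of a map $u$ on $\Cx^d\simeq\R^{2d}$, and $\hat q(\xi):=\int e^{i\xi\cdot y}q(y)\,\d y$.
\item For $r\ge80$, we fix smooth cutoffs $\chi_r:\R^d\to[0,1]$ and $\theta_r:\Cx^d\to[0,1]$. The first equals $1$ on $\{|\xi|\le r/40\}$, is supported in $\{|\xi|\le r/20\}$ and satisfies $|\nabla\chi_r|\le1$. The second equals $1$ on $\{|\zeta|\le r/2\}$, is compactly supported in $\{|\zeta|<r\}$ and satisfies $\|\D\theta_r\|\le3/r$.
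\end{itemize}

\section{Statement of the main results}

This section states the two estimates behind Theorem \ref{thm:main}, and then the results on optimality.

\subsection{The velocity field of the Ornstein--Uhlenbeck flow}

Scaling and smoothing will reduce Theorem \ref{thm:main} to the following setting.

\begin{assumption} \label{ass}
$X$ is a centered random vector in $\R^d$ with covariance $\Sigma$, and:
\begin{enumerate}[label=(\roman*)]
\item $X$ is the sum of a standard Gaussian vector and an independent vector, so that $\Sigma\succeq I$;
\item $\E e^{z\cdot X}=e^{\varphi(z)}$ on $\{|z|<3\}$, where $\varphi$ is holomorphic, $\varphi(0)=0$ and
\[
|\varphi'''(z)[u,v,w]|\le|u|\,|\Sigma^{1/2}v|\,|\Sigma^{1/2}w|,\qquad\forall u,v,w\in\Cx^d .
\]
\end{enumerate}
\end{assumption}

For $t\ge0$, we introduce the commuting matrices
\[
M_t:=e^{-t\Sigma^{-1}},\qquad B_t:=\Sigma^{-1/2}M_t,\qquad\Gamma_t:=I-M_t^2,
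\]
and, with $G$ independent of $X$, the random vectors
\[
Y_t:=M_tX+\Sigma^{1/2}\Gamma_t^{1/2}G,\qquad
\bar Y_t:=\Sigma^{-1/2}Y_t=B_tX+\Gamma_t^{1/2}G .
\]
The law of $Y_t$ is the law at time $t$ of the diffusion with generator $\Delta-\Sigma^{-1}x\cdot\nabla$ started from $X$. Its density $\rho_t$ therefore solves
\begin{equation} \label{eq:continuity}
\partial_t\rho_t=\nabla\cdot(\rho_tv_t),\qquad v_t(x):=\nabla\log\rho_t(x)+\Sigma^{-1}x .
\end{equation}
For $t>0$ and $y\in\R^d$, we set
\[
m(y):=|y|+\sqrt d,\qquad
\beta_t(y):=m(y)\Big(|B_ty|+\|B_t\|_\HS+\frac{m(y)^2}{t}\Big).
\]
We then define the continuous function
\[
\varepsilon_t(x):=\max_{|u|\le1}\big\{u\cdot v_t(x)-2|B_tu|\,\beta_t(\Sigma^{-1/2}x)\big\}.
\]
By construction, $0\le\varepsilon_t\le|v_t|$ and
\begin{equation} \label{eq:directional}
u\cdot v_t(x)\le2|B_tu|\,\beta_t(\Sigma^{-1/2}x)+|u|\,\varepsilon_t(x),\qquad\forall u,x\in\R^d .
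\end{equation}

\begin{prop}[Estimate on the velocity] \label{prop:velocity}
There are absolute constants $C_1\ge1$ and $c_1>0$ such that, under Assumption \ref{ass},
\[
\E\,\varepsilon_t(Y_t)\le e^{-c_1t},\qquad\forall t\ge C_1d .
\]
\end{prop}

\begin{rmk}[Summation over scales]
The matrix $B_t$ appears twice in the main term of \eqref{eq:directional}, once acting on $u$ and once inside $\beta_t$. Since $\int_0^\infty B_t^2\,\d t=I/2$, the Cauchy--Schwarz inequality in time will sum the contributions of all the eigenvalues of $\Sigma$ without any loss.
\end{rmk}

Proposition \ref{prop:velocity} rests on an approximate formula for the logarithmic gradient of a Fourier integral.

\begin{prop}[Complex Langevin representation] \label{prop:langevin}
There are absolute constants $C\ge80$ and $c>0$ with the following property. Let $r\ge C\sqrt d$, and let $S$ be holomorphic on $\{\zeta\in\Cx^d:|\zeta|<r\}$, with $S(0)=0$, $\nabla S(0)=0$ and $\|\nabla^2S\|\le1/8$. Set $b:=\theta_r\nabla S$, extended by zero, and
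\begin{equation} \label{eq:f}
f(y):=(2\pi)^{-d}\int_{\R^d}\chi_r(\xi)\,e^{-|\xi|^2/2+S(i\xi)-i\xi\cdot y}\,\d\xi .
\end{equation}
Let $y\in\R^d$ with $|y|\le r/20$, and let $w$ be a Brownian motion in $\R^d$. Then the equation
\begin{equation} \label{eq:langevin}
\d\zeta_s=\big(y-\zeta_s-b(\zeta_s)\big)\,\d s+i\sqrt2\,\d w_s
\end{equation}
has a stationary solution in $\Cx^d$, whose value $\zeta^*$ at time $0$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\|\zeta^*\|_4\le2m(y)$, and $\|H\zeta^*\|_2\le|Hy|+\|H\|_\HS+\|H\|\,\|b(\zeta^*)\|_2$ for every real matrix $H$;
\item $\big|\nabla f(y)+\big(y-\E\,b(\zeta^*)\big)f(y)\big|\le e^{-cr^2}$.
\end{enumerate}
\end{prop}

\begin{rmk}[No lower bound on the density]
The function $S$ may be of order $d$ on the region that carries the integral \eqref{eq:f}, so $f$ need not be close to $\gamma$. The statement does not require $f(y)\neq0$. The error in (ii) is absolute, and we will only use it after integration in $y$.
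\end{rmk}

\subsection{Consequences and optimality}

Theorem \ref{thm:main} gives the following improvement of \cite{Z86}.

\begin{cor}[Prokhorov distance] \label{cor:prokhorov}
For every $F\in\A_d(\tau)$ and $\lambda>0$,
\[
\pi(F,\Phi(F);\lambda)\le\exp\Big(d-\frac{\lambda}{C\tau}\Big),\qquad
\pi(F,\Phi(F))\le C\tau\big(d+\log^*(1/\tau)\big).
\]
\end{cor}

The next result shows that the threshold $\lambda\asymp d\tau$ in the first bound is the right one, and that both terms in \eqref{eq:main} are needed.

\begin{thm}[Optimality] \label{thm:lower}
For every $d\ge1$ and $\tau>0$, there is $F\in\A_d(\tau)$ such that $\pi(F,\Phi(F);d\tau/140)\ge1/2$. Moreover, for every $p\ge1$,
\[
c\,\tau(d+p)\le\sup_{F\in\A_d(\tau)}\W_p(F,\Phi(F))\le C\tau(d+p).
\]
\end{thm}

\section{Proofs}

We first prove the two propositions, then Theorem \ref{thm:main}, and finally its consequences.

\subsection{The estimate on the velocity field}

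\begin{proof}[Proof of the complex Langevin representation (Proposition \ref{prop:langevin})]
The assumptions give $|\nabla S(\zeta)|\le|\zeta|/8$ and $|S(\zeta)|\le|\zeta|^2/16$. Hence $b$ is smooth and compactly supported, it is holomorphic on $\{|\zeta|<r/2\}$, and
\[
|b(\zeta)|\le\tfrac18\min\{|\zeta|,r\},\qquad\|\D b\|\le\tfrac18+\tfrac38=\tfrac12 .
\]

\paragraph{The stationary solution.}
Extend $w$ to negative times. Since $b$ is bounded and $\frac12$-Lipschitz, Picard iteration gives a stationary solution of
\[
\zeta_s=y+i\sqrt2\int_{-\infty}^se^{\sigma-s}\,\d w_\sigma-\int_{-\infty}^se^{\sigma-s}b(\zeta_\sigma)\,\d\sigma ,
\]
and this process solves \eqref{eq:langevin}. The stochastic integral, multiplied by $\sqrt2$, is a standard Gaussian vector. Minkowski's inequality and stationarity give the second bound in (i). They also give $\|\zeta^*\|_4\le|y|+3^{1/4}\sqrt d+\frac18\|\zeta^*\|_4$, which implies the first bound. Taking expectations yields $\E\zeta^*=y-\E\,b(\zeta^*)$.

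Now let $\zeta^z_s$ be the solution of \eqref{eq:langevin} started from $z\in\Cx^d$, and set $u_s(z):=\E\zeta_s^z$. Two solutions driven by the same Brownian motion approach each other at rate $e^{-s/2}$. Therefore $u_s\to\E\zeta^*$ locally uniformly as $s\to\infty$. The Jacobian $J_s$ of $z\mapsto\zeta^z_s$ solves $\dot J_s=-(I+\D b(\zeta^z_s))J_s$ with $J_0=I$, so that $\|J_s\|\le e^{-s/2}$, and $\D u_s=\E J_s$.

The drift $a(\zeta):=y-\zeta-b(\zeta)$ has bounded derivatives of all positive orders. Hence $u$ is smooth and solves the backward Kolmogorov equation
\begin{equation} \label{eq:kolmogorov}
\partial_su_s=\sum_{j=1}^d\D^2u_s[ie_j,ie_j]+\D u_s[a],\qquad u_0(z)=z,
\end{equation}
where $(e_j)$ is the canonical basis of $\R^d$.

\paragraph{The defect of holomorphy.}
Let $z=i\xi$ with $\xi\in\R^d$ and $|\xi|\le r/20$. Then
\[
\zeta^z_s=e^{-s}i\xi+(1-e^{-s})y+iV_s-\int_0^se^{\sigma-s}b(\zeta^z_\sigma)\,\d\sigma,
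\]
where $\d V_s=-V_s\,\d s+\sqrt2\,\d w_s$ and $V_0=0$. Thus $|\zeta_s^z|\le r/20+r/8+|V_s|$. Up to the first time $T$ at which $|V|$ reaches $r/4$, the path stays in the ball where $b$ is holomorphic. It follows that $J_s$ is $\Cx$-linear on the event $\{T>s\}$.

The function $\Psi(x):=e^{|x|^2/4}$ satisfies $(\Delta-x\cdot\nabla)\Psi=(d/2-|x|^2/4)\Psi\le e^d$. It\^o's formula up to time $s\wedge T$ gives
\[
\P(T\le s)\le(1+se^d)\,e^{-r^2/64}.
\]
For a real-linear map $J$ on $\Cx^d$ and $a\in\Cx^d$, the vector $J[a]+i\sum_ja_jJ[ie_j]$ has norm at most $3\|J\||a|$, and it vanishes when $J$ is $\Cx$-linear. Since $|a(i\xi)|\le r$, the quantity
\[
\mathcal E_s(\xi):=\D u_s(i\xi)[a(i\xi)]+i\sum_ja_j(i\xi)\,\D u_s(i\xi)[ie_j]
\]
therefore satisfies
\begin{equation} \label{eq:defect}
|\mathcal E_s(\xi)|\le3r\,e^{-s/2}(1+se^d)\,e^{-r^2/64}.
\end{equation}

\paragraph{Integration by parts.}
For $|\xi|\le r/20$, set
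\[
U_s(\xi):=u_s(i\xi),\qquad\omega(\xi):=(2\pi)^{-d}e^{-|\xi|^2/2+S(i\xi)-i\xi\cdot y}.
\]
On this ball $b(i\xi)=\nabla S(i\xi)$, so that $\nabla\omega=-i\,a(i\xi)\,\omega$. As $\partial_jU_s=\D u_s[ie_j]$, equation \eqref{eq:kolmogorov} becomes
\[
\omega\,\partial_sU_s=\sum_j\partial_j(\omega\,\partial_jU_s)+\omega\,\mathcal E_s .
\]
Multiplying by $\chi_r$ and integrating, we get
\begin{equation} \label{eq:ibp}
\frac{\d}{\d s}\int\chi_rU_s\,\omega\,\d\xi=-\int\D u_s(i\xi)[i\nabla\chi_r]\,\omega\,\d\xi+\int\chi_r\,\mathcal E_s\,\omega\,\d\xi .
\end{equation}
The integral $\int\chi_rU_s\,\omega\,\d\xi$ equals $-\nabla f(y)$ at $s=0$, and it tends to $(y-\E\,b(\zeta^*))f(y)$ as $s\to\infty$.

We have $|\omega|\le(2\pi)^{-d}e^{-|\xi|^2/4}$. Hence the integral of $|\omega|$ is at most $1$, and its integral over the support of $\nabla\chi_r$, where $|\xi|\ge r/40$, is at most $e^{-r^2/12800}$. Integrating \eqref{eq:ibp} over $s\in(0,\infty)$ and using \eqref{eq:defect}, we bound the left-hand side of (ii) by
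\[
2e^{-r^2/12800}+18\,r\,e^{d-r^2/64}.
\]
This is at most $e^{-cr^2}$ when $r\ge C\sqrt d$.
\end{proof}

From now on, Assumption \ref{ass} is in force. The function $R(z):=\varphi(z)-\frac12z\cdot\Sigma z$ vanishes at the origin together with its first two derivatives. Taylor's formula and the symmetry of $\varphi'''$ give, for $|z|<3$,
\begin{equation} \label{eq:taylor}
\begin{gathered}
|R(z)|\le\tfrac16|z|\,|\Sigma^{1/2}z|^2,\qquad
|\Sigma^{-1/2}\nabla R(z)|\le\tfrac12|z|\,|\Sigma^{1/2}z|,\\
\|\Sigma^{-1/2}\nabla^2R(z)\Sigma^{-1/2}\|\le|z| .
\end{gathered}
\end{equation}
The eigenvalues of $\Sigma^{-1}$ lie in $(0,1]$. Checking one eigenvalue at a time, we find, for $t>0$,
\begin{equation} \label{eq:matrices}
\begin{gathered}
B_t^2\preceq\frac{\Gamma_t}{2t},\qquad
\|\Sigma^{-k/2}M_t\|\le t^{-k/2}\quad(k=1,2,3),\\
\int_0^\infty B_s^2\,\d s=\frac I2,\qquad
\Sigma^{-1}\preceq2\Gamma_t\quad\text{if }t\ge1 .
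\end{gathered}
\end{equation}

\begin{lem}[A priori bounds] \label{lem:apriori}
Let $p\ge1$ and $K:=d+p$, and let $\Pi$ be a spectral projection of $\Sigma$. For every $t>0$,
\begin{gather*}
\|\bar Y_t\|_p\lesssim\sqrt K+\frac K{\sqrt t},\qquad
\|\Pi X\|_p+\|\Pi Y_t\|_p\lesssim\|\Pi\Sigma^{1/2}\|\sqrt K+K,\\
\|\Pi v_t(Y_t)\|_p\lesssim\sqrt{K/t}+K\,\|\Pi\Sigma^{-1}M_t\| .
\end{gather*}
Moreover, $\int_0^\infty\|v_t(Y_t)\|_1\,\d t<\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:taylor}, $\varphi(z)\le|\Sigma^{1/2}z|^2$ for real $z$ with $|z|\le1$. For a real $d\times d$ matrix $H\neq0$ and a unit vector $u$, Chernoff's bound gives
\[
\P\big(u\cdot HX>2\|H\Sigma^{1/2}\|\sqrt s+2\|H\|s\big)\le e^{-s}.
\]
A union bound over a $\frac12$-net of the unit sphere with at most $5^d$ points yields
\begin{equation} \label{eq:bernstein}
\|HX\|_p\lesssim\|H\Sigma^{1/2}\|\sqrt K+\|H\|K .
\end{equation}
Similarly $\|HG\|_p\lesssim\|H\|\sqrt K$. With \eqref{eq:matrices}, this proves the first two bounds.

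Differentiating the Gaussian convolution gives $\nabla\log\rho_t(Y_t)=-\E[\Sigma^{-1/2}\Gamma_t^{-1/2}G\mid Y_t]$. Consequently,
\[
v_t(Y_t)=\E\big[\Sigma^{-1}M_tX-M_tB_t\Gamma_t^{-1/2}G\;\big|\;Y_t\big].
\]
We have $\|B_t\Gamma_t^{-1/2}\|\le t^{-1/2}$ and $\|\Sigma^{-1}M_t\Sigma^{1/2}\|\le t^{-1/2}$. The third bound follows from Jensen's inequality and \eqref{eq:bernstein}. The last claim follows from the same formula, because $\|M_t\|$ decays exponentially.
\end{proof}

Next we compare the density $q$ of $\bar Y_t$ with a Fourier integral of the form \eqref{eq:f}. For $t\ge Cd$, we take
\begin{equation} \label{eq:choice}
r:=\frac{\sqrt t}8,\qquad S(\zeta):=R(B_t\zeta).
\end{equation}
If $|\zeta|<r$, then $|B_t\zeta|\le1/8$, and \eqref{eq:taylor} gives $\|\nabla^2S(\zeta)\|\le1/8$. Proposition \ref{prop:langevin} therefore applies. Let $f$ be the corresponding function \eqref{eq:f}.

\begin{lem}[Removing the high frequencies] \label{lem:frequencies}
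For $t\ge Cd$, there is a smooth function $\tilde q$ such that
\[
\int_{\R^d}\big(|q-\tilde q|+|\Sigma^{-1/2}\nabla(q-\tilde q)|\big)\,\d y\le e^{-ct},\qquad
\sup_{\R^d}\big(|\tilde q-f|+|\nabla(\tilde q-f)|\big)\le e^{-ct}.
\]
\end{lem}

\begin{proof}
We replace the Gaussian noise in $\bar Y_t$ by a kernel with compactly supported Fourier transform.

\paragraph{The kernel.}
Let $g:=\sqrt\gamma$, and let $g_0$ be obtained by restricting $\hat g$ to the ball $\{|\xi|\le\sqrt t/2\}$. The measure $(2\pi)^{-d}|\hat g|^2\,\d\xi$ is the law of $G/2$. Hence $\|g_0\|_{H^1}^2\le\|g\|_{H^1}^2=1+d/4$, and
\[
\|g-g_0\|_{H^1}^2=\E\big[(1+|G|^2/4)\mathbf 1_{\{|G|^2>t\}}\big]\le2e^{-t/8}\,\E e^{|G|^2/4}=2^{1+d/2}e^{-t/8}.
\]
The Fourier transform of $k:=g_0^2$ is supported in $\{|\xi|\le\sqrt t\}$. Writing $\gamma-k=(g-g_0)(g+g_0)$ and using the Cauchy--Schwarz inequality, we obtain, for $t\ge Cd$,
\begin{equation} \label{eq:kernel}
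\|\gamma-k\|_{L^1}+\|\nabla(\gamma-k)\|_{L^1}\le e^{-t/20}.
\end{equation}

\paragraph{The bound in $L^1$.}
The density $q$ is the convolution of the law of $B_tX$ with $(\det\Gamma_t)^{-1/2}\gamma(\Gamma_t^{-1/2}\,\cdot)$. Define $\tilde q$ by the same formula with $k$ in place of $\gamma$. By \eqref{eq:kernel},
\[
\|q-\tilde q\|_{L^1}+\|\Gamma_t^{1/2}\nabla(q-\tilde q)\|_{L^1}\le e^{-t/20}.
\]
The first claim follows, since $\Sigma^{-1}\preceq2\Gamma_t$.

\paragraph{The uniform bound.}
Let $\psi(\xi):=\E e^{i\xi\cdot B_tX}$. The Fourier transform of $\tilde q$ is $\psi(\xi)\hat k(\Gamma_t^{1/2}\xi)$. It is supported in $\Lambda:=\{|\Gamma_t^{1/2}\xi|\le\sqrt t\}$, and this set contains the support of $\chi_r$. On $\Lambda$, we have $|B_t\xi|\le1$ by \eqref{eq:matrices}. Using \eqref{eq:taylor} and $|\xi|^2=|M_t\xi|^2+|\Gamma_t^{1/2}\xi|^2$, we get on $\Lambda$
\begin{gather*}
|\psi(\xi)|=\big|e^{-|M_t\xi|^2/2+R(iB_t\xi)}\big|\le e^{-|M_t\xi|^2/3},\\
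\hat q(\xi)=e^{-|\xi|^2/2+R(iB_t\xi)},\qquad|\hat q(\xi)|\le e^{-|\xi|^2/3}.
\end{gather*}
In particular $\hat f=\chi_r\hat q$. By \eqref{eq:kernel}, $|\hat k-\hat\gamma|\le e^{-t/20}$. Therefore, on $\Lambda$,
\[
\big|\psi(\xi)\hat k(\Gamma_t^{1/2}\xi)-\hat f(\xi)\big|
\le e^{-t/20}e^{-|M_t\xi|^2/3}+\mathbf 1_{\{|\xi|\ge r/40\}}e^{-|\xi|^2/3}
\le2e^{-ct}e^{-|\xi|^2/40},
\]
where we used $|\Gamma_t^{1/2}\xi|^2\le t$ for the first term. Outside $\Lambda$ the left-hand side vanishes. Fourier inversion bounds $|\tilde q-f|+|\nabla(\tilde q-f)|$ by $C^de^{-ct}$, and the factor $C^d$ is absorbed when $t\ge Cd$.
\end{proof}

\begin{proof}[Proof of the estimate on the velocity (Proposition \ref{prop:velocity})]
We keep the choice \eqref{eq:choice}, and we set $\Omega:=\{y\in\R^d:|y|\le\delta\sqrt t\}$ for an absolute constant $\delta\le1/160$ to be fixed below. Every $y\in\Omega$ satisfies $|y|\le r/20$.

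\paragraph{The main term.}
Let $y\in\Omega$, and let $\zeta^*$ be given by Proposition \ref{prop:langevin}. We can write $b=M_th$, where
\[
h(\zeta):=\theta_r(\zeta)\,\Sigma^{-1/2}\nabla R(B_t\zeta).
\]
By \eqref{eq:taylor}, we have $|h(\zeta)|\le\frac12|B_t\zeta|\,|\zeta|$. Set $\eta:=\E\,h(\zeta^*)$. Proposition \ref{prop:langevin}(i) first gives $\|b(\zeta^*)\|_2\le\frac12t^{-1/2}\|\zeta^*\|_4^2\le2m(y)^2/\sqrt t$, and then
\[
|\eta|\le\tfrac12\|\zeta^*\|_2\,\|B_t\zeta^*\|_2\le m(y)\Big(|B_ty|+\|B_t\|_\HS+\frac{2m(y)^2}t\Big)\le2\beta_t(y).
\]
The definition of $\varepsilon_t$ now shows that $\varepsilon_t(\Sigma^{1/2}y)\le|v_t(\Sigma^{1/2}y)-B_t\eta|$. Moreover $|h|\le r$ everywhere, so that $|y-M_t\eta|\le\sqrt t$.

\paragraph{The error on $\boldsymbol\Omega$.}
Since $v_t(\Sigma^{1/2}y)=\Sigma^{-1/2}(\nabla\log q(y)+y)$, we have, at the point $y$,
\[
q\,\big(v_t(\Sigma^{1/2}y)-B_t\eta\big)=\Sigma^{-1/2}\big[\nabla f+(y-M_t\eta)f\big]+\Sigma^{-1/2}\big[\nabla(q-f)+(y-M_t\eta)(q-f)\big].
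\]
The first bracket is at most $e^{-ct}$ in norm, by Proposition \ref{prop:langevin}(ii). Recalling that $\|\Sigma^{-1/2}\|\le1$, we get
\[
q(y)\,\varepsilon_t(\Sigma^{1/2}y)\le e^{-ct}+|\Sigma^{-1/2}\nabla(q-f)(y)|+\sqrt t\,|q(y)-f(y)|,\qquad\forall y\in\Omega .
\]
We integrate over $\Omega$ and apply Lemma \ref{lem:frequencies}. This gives
\[
\E\big[\varepsilon_t(Y_t)\mathbf 1_{\{\bar Y_t\in\Omega\}}\big]\lesssim\sqrt t\,(1+|\Omega|)\,e^{-c_2t},
\]
where the absolute constant $c_2$ does not depend on $\delta$. The volume of $\Omega$ satisfies
\begin{equation} \label{eq:volume}
|\Omega|\le\int_{\R^d}e^{(\delta^2t-|y|^2)/2}\,\d y=(2\pi)^{d/2}e^{\delta^2t/2}.
\end{equation}
We fix $\delta$ so that $\delta^2\le c_2$. The expectation above is then at most $e^{-ct}$ for $t\ge Cd$.

\paragraph{The error outside $\boldsymbol\Omega$.}
Apply Lemma \ref{lem:apriori} with $p=c_3t$, for a small absolute constant $c_3$. If $t\ge d/c_3$, we obtain $\|\bar Y_t\|_p\lesssim\sqrt{c_3t}$, hence $\|\bar Y_t\|_p\le\delta\sqrt t/e$ once $c_3$ is small enough. Markov's inequality gives $\P(\bar Y_t\notin\Omega)\le e^{-c_3t}$. The same lemma gives $\|v_t(Y_t)\|_2\lesssim1$. Since $\varepsilon_t\le|v_t|$, the Cauchy--Schwarz inequality yields $\E[\varepsilon_t(Y_t)\mathbf 1_{\{\bar Y_t\notin\Omega\}}]\lesssim e^{-c_3t/2}$. Adding the two contributions and taking $C_1$ large proves the proposition.
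\end{proof}

\subsection{The Gaussian coupling} \label{sec:coupling}

\begin{proof}[Proof of the coupling theorem (Theorem \ref{thm:main})]
We construct the coupling first, and we then estimate it for a fixed $p$.

\paragraph{Reduction to Assumption \ref{ass}.}
The class $\A_d(\tau)$ is invariant under translations, and multiplying a random vector by $\alpha>0$ multiplies $\tau$ by $\alpha$. We may thus assume that $F$ is centered and that $\tau=1/3$. Let $X'$ have law $F$, and set $X:=X'+G_1$, where $G_1$ is an independent standard Gaussian vector. This does not change $\varphi'''$ and increases the covariance, so the law of $X$ is still in $\A_d(1/3)$. Let $\Sigma$ be its covariance. Polarization gives
\[
|\varphi'''(z)[u,v,w]|\le\tfrac13|u|\,|\Sigma^{1/2}v|\,|\Sigma^{1/2}w|
\]
for real $u,v,w$. Splitting complex vectors into real and imaginary parts costs a factor $2\sqrt2\le3$. Hence $X$ satisfies Assumption \ref{ass}.

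It is enough to construct $Z\sim\mathcal N(0,\Sigma)$ with $\|X-Z\|_p\lesssim d+p$ for all $p\ge2$. Indeed, after enlarging the probability space, we can write $Z=Z'+G_2$ with $Z'\sim\Phi(F)$ and $G_2$ standard Gaussian. Then $\|X'-Z'\|_p\le\|X-Z\|_p+2\|G\|_p\lesssim d+p$, and the range $1\le p<2$ follows by monotonicity.

\paragraph{The flow.}
The vector $Y_t$ is the sum of $M_tX'$ and an independent Gaussian vector with covariance $M_t^2+\Sigma\Gamma_t\succeq I$. Hence $\rho_t$ is positive, and $v_t(x)$ and $\nabla v_t(x)$ are continuous on $[0,\infty)\times\R^d$.

We use \cite[Proposition 8.1.8]{AGS}. It states that a narrowly continuous solution of a continuity equation is transported by the flow of its velocity, provided that this velocity is integrable in time and space against the solution, and is locally bounded and locally Lipschitz in space with constants integrable in time. By Lemma \ref{lem:apriori}, it applies to \eqref{eq:continuity}. Thus the equation
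\[
\dot X_t=-v_t(X_t),\qquad X_0=X,
\]
almost surely has a global solution, and $X_t$ has the law of $Y_t$ for every $t$. Since $\int_0^\infty\E|v_t(X_t)|\,\d t<\infty$, the limit $Z:=\lim_{t\to\infty}X_t$ exists almost surely. Its law is $\mathcal N(0,\Sigma)$. This construction does not depend on $p$.

We now fix $p\ge2$, and we set $K:=d+p$ and $t_1:=C_1K$.

\paragraph{Short times.}
Let $\Pi$ be the spectral projection of $\Sigma$ onto the eigenvalues that are at most $K$. Lemma \ref{lem:apriori} gives $\|\Pi X\|_p+\|\Pi X_{t_1}\|_p\lesssim K$. Since $\|(I-\Pi)\Sigma^{-1}M_t\|\le1/K$, it also gives
\[
\|(I-\Pi)(X-X_{t_1})\|_p\lesssim\int_0^{t_1}\big(\sqrt{K/t}+1\big)\,\d t\lesssim K .
\]
Therefore $\|X-X_{t_1}\|_p\lesssim K$.

\paragraph{Long times: first bounds.}
Set $\bar X_t:=\Sigma^{-1/2}X_t$ and $\bar Z:=\Sigma^{-1/2}Z$, so that $\bar Z$ is standard Gaussian. We abbreviate $m(\bar X_t)$, $\beta_t(\bar X_t)$ and $\varepsilon_t(X_t)$ as $m_t$, $\beta_t$ and $\varepsilon_t$. For $t\ge t_1$, Lemma \ref{lem:apriori} gives $\|m_t\|_{6p}\lesssim\sqrt K$ and $\|\varepsilon_t\|_{4p}\lesssim1$. Since $\beta_t\le m_t^2/\sqrt t+m_t^3/t$, we deduce
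\begin{equation} \label{eq:crude}
\|\beta_t\|_{2p}\lesssim K/\sqrt t .
\end{equation}
By Proposition \ref{prop:velocity} and H\"older's inequality, with $\vartheta:=1/(4p-1)$,
\begin{equation} \label{eq:eps}
\|\varepsilon_t\|_{2p}\le\|\varepsilon_t\|_1^{\vartheta}\,\|\varepsilon_t\|_{4p}^{1-\vartheta}\lesssim e^{-c_1t/(4p)},
\qquad\text{so that}\qquad
\int_{t_1}^\infty\|\varepsilon_t\|_{2p}\,\d t\lesssim p .
\end{equation}
Next, $B_t(\bar X_t-\bar Z)=\int_t^\infty\Sigma^{-1}M_t\,v_s(X_s)\,\d s$. Applying \eqref{eq:directional} at time $s$ to the vectors $\Sigma^{-1}M_tu$ with $|u|=1$, and using \eqref{eq:matrices}, we find
\[
|\Sigma^{-1}M_t\,v_s(X_s)|\le2s^{-3/2}\beta_s+t^{-1}\varepsilon_s .
\]
Together with \eqref{eq:crude} and \eqref{eq:eps}, this gives
\begin{equation} \label{eq:compare}
\|B_t(\bar X_t-\bar Z)\|_{2p}\lesssim K/t,\qquad\forall t\ge t_1 .
\end{equation}

\paragraph{Long times: summation over scales.}
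For a unit vector $u$, we have $\int_0^\infty|B_tu|^2\,\d t=1/2$. Integrating \eqref{eq:directional} along the flow, using the Cauchy--Schwarz inequality and taking the supremum over $u$, we get
\begin{equation} \label{eq:CS}
|X_{t_1}-Z|\le\sqrt2\,\Big(\int_{t_1}^\infty\beta_t^2\,\d t\Big)^{1/2}+\int_{t_1}^\infty\varepsilon_t\,\d t .
\end{equation}
The last term is controlled by \eqref{eq:eps}. For the first one, we write $\beta_t\le m_t\alpha_t+\varrho_t$, where
\[
\alpha_t:=|B_t\bar Z|+\|B_t\|_\HS,\qquad
\varrho_t:=m_t\,|B_t(\bar X_t-\bar Z)|+m_t^3/t .
\]
By \eqref{eq:compare}, $\|\varrho_t\|_p\lesssim K^{3/2}/t$. Minkowski's inequality in $L^{p/2}$ then gives
\[
\Big\|\Big(\int_{t_1}^\infty\varrho_t^2\,\d t\Big)^{1/2}\Big\|_p\le\Big(\int_{t_1}^\infty\|\varrho_t\|_p^2\,\d t\Big)^{1/2}\lesssim K .
\]
Finally, \eqref{eq:matrices} gives $\int_0^\infty\alpha_t^2\,\d t\le Q:=|\bar Z|^2+d$. We also have $\|Q\|_{2p}\lesssim K$ and $\|\alpha_t\|_4\le3\|B_t\|_\HS$. We apply H\"older's inequality, first for the measure $\alpha_t^2\,\d t$ and then for the expectation:
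\begin{align*}
\E\Big(\int_{t_1}^\infty m_t^2\alpha_t^2\,\d t\Big)^{p/2}
&\le\int_{t_1}^\infty\E\big[Q^{p/2-1}m_t^p\,\alpha_t^2\big]\,\d t
\le\int_{t_1}^\infty\|Q\|_{2p}^{p/2-1}\,\|m_t\|_{4p}^p\,\|\alpha_t\|_4^2\,\d t\\
&\le(CK)^{p-1}\int_0^\infty9\,\|B_t\|_\HS^2\,\d t\le(CK)^p .
\end{align*}
Inserting these bounds into \eqref{eq:CS} shows that $\|X_{t_1}-Z\|_p\lesssim K$. Combined with the short-time estimate, this proves \eqref{eq:main}.

\paragraph{Tails.}
The first bound in \eqref{eq:tails} follows from \eqref{eq:main} by Markov's inequality with $p=1+s$. The second one follows from $d+p\le2dp$ by expanding the exponential. In both cases we enlarge $C$.
\end{proof}

\subsection{Consequences and optimality} \label{sec:lower}

\begin{proof}[Proof of the Prokhorov estimates (Corollary \ref{cor:prokhorov})]
Every coupling satisfies $\pi(F,\Phi(F);\lambda)\le\P(|X-Z|\ge\lambda)$. The first bound is then \eqref{eq:tails} if $\lambda\ge Cd\tau$, and it is trivial otherwise. For $\lambda=C\tau(d+\log^*(1/\tau))$ with $C\ge1$, it gives $\pi(F,\Phi(F);\lambda)\le\tau\le\lambda$, which is the second bound.
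\end{proof}

\begin{proof}[Proof of optimality (Theorem \ref{thm:lower})]
The upper bound is Theorem \ref{thm:main}. By scaling, each example below only needs to be constructed for one value of $\tau$.

\paragraph{Discrete Gaussians.}
Let $L\subset\R^d$ be a lattice of full rank, and suppose that all non-zero vectors of the dual lattice $L^*$ have length at least $\ell$. Let $F_\sigma$ be the distribution on $L$ with weights proportional to $e^{-|x|^2/(2\sigma^2)}$. By Poisson summation,
\[
\int e^{z\cdot x}F_\sigma(\d x)=e^{\sigma^2z\cdot z/2}\,\frac{\Theta_\sigma(z)}{\Theta_\sigma(0)},\qquad
\Theta_\sigma(z):=\sum_{k\in L^*}e^{2\pi i\sigma^2k\cdot z-2\pi^2\sigma^2|k|^2}.
\]
If $|z|\le2\ell$ and $k\ne0$, the corresponding term has modulus at most $e^{-(2\pi^2-4\pi)\sigma^2|k|^2}$. Hence $\Theta_\sigma\to1$ uniformly on this ball as $\sigma\to\infty$. By Cauchy's inequalities, the covariance of $F_\sigma$ is $\sigma^2I+o(1)$, and $\varphi'''\to0$ uniformly on $\{|z|\le\ell\}$. It follows that $F_\sigma\in\A_d(1/\ell)$ for large $\sigma$. The image of $\Phi(F_\sigma)$ in the torus $\R^d/L$ converges to the uniform distribution in total variation, as its Fourier series shows.

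\paragraph{The dependence on $\boldsymbol d$.}
Let $r_d$ be the radius of the Euclidean ball of volume one. The volume bound \eqref{eq:volume}, applied to the ball of radius $\sqrt d$, gives $r_d^2\ge d/(2\pi e)$. By the Minkowski--Hlawka theorem \cite[Chapter VI]{Cas}, every centered ball of volume less than one is avoided by the non-zero points of some lattice of covolume one. We can thus choose $L$ of covolume one with $\ell=r_d/2$, and we set $\tau:=2/r_d$.

The points within distance $r_d/4$ of $L$ fill a fraction at most $4^{-d}$ of the torus. For large $\sigma$, we therefore have $F_\sigma(L)=1$ and $\Phi(F_\sigma)(L^{r_d/4})\le1/2$. Since
\[
\frac{r_d}4=\frac{\tau r_d^2}8\ge\frac{d\tau}{16\pi e}\ge\frac{d\tau}{140},
\]
this proves the first claim. It also gives $\W_p(F_\sigma,\Phi(F_\sigma))\ge d\tau/280$ for every $p\ge1$.

\paragraph{The dependence on $\boldsymbol p$.}
Let $F$ be the law of $(\mathcal X-1,0,\dots,0)$, where $\mathcal X$ is a standard exponential variable. Then $\varphi(z)=-z_1-\log(1-z_1)$, and $F\in\A_d(16)$. Comparing the $L^p$ norms of the two marginals of a coupling gives
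\[
\W_p(F,\Phi(F))\ge p/e-1-\sqrt p\ge p/4,\qquad\forall p\ge100 .
\]
For $p\le100$, the previous example already gives a bound of order $\tau(d+p)$. The two examples together prove the lower bound.
\end{proof}

\appendix
\section{Appendix: lattices and transference} \label{app}

The discrete Gaussians of Subsection \ref{sec:lower} relate Theorem \ref{thm:main} to the geometry of numbers. Let $L$ be any lattice of full rank, and let $\ell$ be the length of a shortest non-zero vector of $L^*$. Apply \eqref{eq:tails} to $F_\sigma\in\A_d(1/\ell)$ with $s=1$, and let $\sigma\to\infty$. We find that the points of $\R^d/L$ within distance $C(d+1)/\ell$ of the origin form a set of normalized measure at least $1-1/e>1/2$. Such a set meets each of its translates, so every point of $\R^d$ lies within distance $2C(d+1)/\ell$ of $L$.

Up to the value of the constant, this is Banaszczyk's transference theorem \cite{Ban}, which bounds the covering radius by $d/(2\ell)$. The statement is not new. It shows that the linear dependence on $d$ in Theorem \ref{thm:main} already contains the optimal order in that theorem.

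\end{document}
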